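\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\DSTP}{\textsc{Directed Steiner Packing}}

\title{Tight Approximability of Directed Steiner Tree Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of packing as many arc-disjoint Steiner trees as possible
in a rooted digraph with $n$ vertices and $m$ arcs. Cheriyan and Salavatipour
(2004) gave an $O(m^{1/2+\epsilon})$-approximation and proved hardness within
$m^{1/3-\epsilon}$. We close this gap, and determine the best exponent in terms
of $n$ as well. We give a Las Vegas algorithm with ratio $O(\sqrt n\log n)$,
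which works for arbitrary integer capacities and improves to $O(\sqrt{n\log n})$
on simple digraphs with unit capacities. We then show that ratios
$n^{1/2-\epsilon}$ and $m^{1/2-\epsilon}$ are NP-hard to achieve. The same
bounds hold for internally disjoint trees, where the known hardness was
$n^{1/3-\epsilon}$.

The algorithm is analyzed against the minimum cut between the root and a
terminal. As a consequence, the largest advantage of network coding over
integral routing, for one multicast session in a directed network, is
$\sqrt n$ up to a logarithmic factor.
\end{abstract}

\section{Introduction}

In a digraph $D=(V,A)$ with a root $r$ and a set of terminals $T$, a
\emph{Steiner tree} is an out-tree rooted at $r$ that contains all of $T$.
Usually one looks for a single cheap Steiner tree. Here the objective is to find
as \emph{many} Steiner trees as possible, no two of which share an arc. We call
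this problem \DSTP. It models a source that sends several streams to the same
receivers, through nodes that can forward and copy data.

There is a natural upper bound on the optimum: the smallest number $\lambda$ of
arcs whose removal separates some terminal from the root. This bound is attained
at the two extremes of the problem, by Menger's theorem when there is one
terminal, and by Edmonds' branching theorem \cite{Edm} when all vertices other
than $r$ are terminals. In undirected graphs the corresponding bound is always
attained up to a constant factor \cite{Lau}.

The general directed case is much harder. Cheriyan and Salavatipour \cite{CS}
showed that it is NP-hard to approximate within $m^{1/3-\epsilon}$, where
$m=|A|$, and gave an algorithm with ratio $O(m^{1/2+\epsilon})$. They obtained
analogous bounds, in terms of $n=|V|$, for trees that may not share Steiner
vertices. As far as we know, these results have not been improved; see the
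survey \cite{Sun}. They leave two questions. First, is the correct exponent of
$m$ equal to $1/3$, to $1/2$, or to something in between? Second, what can be
achieved for arc-disjoint trees in terms of $n$? On dense digraphs the ratio
$m^{1/2+\epsilon}$ exceeds $n$, and is then no better than returning one tree.

We answer both questions: the exponent is $1/2$ in either parameter. Our main
algorithm has ratio $O(\sqrt n\log n)$, even with parallel arcs or integer
capacities, and ratio $O(\sqrt{n\log n})$ on simple digraphs (Theorem
\ref{thm:alg} and Corollary \ref{cor:var}). We complement it by showing that,
unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm has ratio
$n^{1/2-\epsilon}$ or $m^{1/2-\epsilon}$ (Theorem \ref{thm:hard}). Both results
extend to internally disjoint trees. We also observe that, for unit capacities,
one maximum flow computation already gives ratio $\sqrt{2m}$.

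Our algorithms compare their output with $\lambda$, so they also prove an
extremal statement: every network contains $\Omega(\lambda/(\sqrt n\log n))$
arc-disjoint Steiner trees. In the other direction, there are networks with
$\lambda=\Omega(\sqrt n)$ that do not contain even two (Remark \ref{rem:tight}).
Since $\lambda$ is the multicast rate achievable with network coding
\cite{ACLY}, this determines, up to a logarithmic factor, how much can be lost
by using integral routing instead.

\bigskip
\noindent{\bf Related work} The algorithm of \cite{CS} rounds an approximate
fractional packing. It also handles several roots with different terminal sets,
a generalization that we do not consider. Deciding whether two disjoint Steiner
trees exist is NP-hard already for two terminals \cite{CS}, and Sun and Yeo
\cite{SY} classified the exact problem on general, symmetric and Eulerian
digraphs. On Eulerian digraphs the arc-disjoint optimum equals $\lambda$, by a
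theorem of Bang-Jensen, Frank and Jackson \cite{BFJ}. The advantage of coding
over \emph{fractional} routing is governed by the integrality gap of
\textsc{Directed Steiner Tree} \cite{AC}. It can be $\Omega(\sqrt{|T|})$
\cite{CFS}, and polynomial in $n$ with a small exponent \cite{LL}.

Several of our ingredients have precedents. Random coloring is used to pack
element-disjoint Steiner trees in undirected graphs \cite{CS2}. Treating some
demands by random sampling and the others through a hitting set is familiar
from directed spanners \cite{DK,BBMRY}. The matroid of linked sets goes back to
Perfect \cite{Per}. Placing a copy of a two-paths instance at every crossing of
a routing pattern is the method of Guruswami et al.\ \cite{GKRSY}, which was
also used in \cite{CS}. Our reduction differs in the pattern, which accommodates
$N$ trees with only $N^2$ crossings.

\section{Preliminaries}

A \emph{network} is a loopless digraph $D=(V,A)$ with a root $r$ and a nonempty
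terminal set $T\subseteq V\setminus\{r\}$. Parallel arcs are allowed and are
counted in $m$. We write $\mu$ for the largest number of arcs with the same tail
and the same head, and call $D$ \emph{simple} if $\mu=1$. All paths are
directed, and $[k]=\{1,\dots,k\}$. Steiner trees are \emph{internally disjoint}
if they are arc-disjoint and no two of them share a vertex outside
$T\cup\{r\}$.

We denote by $\opt(D)$ the maximum number of arc-disjoint Steiner trees, and by
$\lambda$ the largest integer such that every terminal can be reached from $r$
by $\lambda$ arc-disjoint paths. Clearly $\opt(D)\le\lambda$. We assume that
$\lambda\ge1$ and $n\ge3$, since the problem is otherwise trivial. An algorithm
has ratio $\rho$ if it returns at least $\opt(D)/\rho$ trees.

Any subgraph in which $r$ reaches all terminals contains a Steiner tree. It is
therefore enough to color the arcs so that many color classes have this
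property. The following standard flow argument is a first example.

\begin{lemma}\label{lem:few}
One can find $\max\{1,\lfloor\lambda/|T|\rfloor\}$ arc-disjoint Steiner trees in
polynomial time. This number is at least $\lambda/\sqrt{2m}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\lambda/|T|\rfloor$. If $k=0$, return any Steiner tree. Otherwise
add a sink, with $k$ parallel arcs from each terminal. A cut between $r$ and the
sink either has a terminal on the sink side, and then has at least
$\lambda\ge k|T|$ arcs, or contains all $k|T|$ new arcs. Hence $D$ has $k|T|$
arc-disjoint paths from $r$, of which $k$ end at each terminal. Give the paths
ending at each terminal the colors $1,\dots,k$. This yields $k$ trees.

Every terminal has in-degree at least $\lambda$, so $\lambda|T|\le m$. The
number of trees is thus at least
$\max\{1,\lambda/(2|T|)\}\ge\sqrt{\lambda/(2|T|)}\ge\lambda/\sqrt{2m}$.
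\end{proof}

\section{Polynomial Time Approximation Algorithm}

Lemma \ref{lem:few} is wasteful because each path from the root serves only one
terminal. In this section we make each path serve many terminals, which leads
to a ratio that depends only on $n$.

The algorithm has three steps. First, we grow around each terminal $t$ a
\emph{core}, whose vertices have so many arcs towards $t$ that they will reach
$t$ in almost every color of a random coloring. Second, we greedily choose
arc-disjoint paths from the root so that, for every core, many of the paths end
just outside it. Third, we color these paths at random and extend their colors
into the cores.

The difficulty is in the last step. The paths may already occupy the arcs that
we need for the extension, and a single path may occupy all the arcs that we
need for some core. We deal with this by reconnecting the paths at random
wherever they meet.

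\subsection{Cores and Linked Sets}

Throughout Sections 3.1 and 3.2 we fix an integer $k\ge1$, which will be the
number of colors. We set
\[
L=64k\lceil\ln n\rceil,\qquad M=\min\{\mu,L\},
\]
and assume that
\begin{equation}\label{eq:cond}
\lambda^2\ge 8nML .
\end{equation}

\begin{definition}
The core $X_t$ of a terminal $t$ is built as follows. Start with $X_t=\{t\}$.
While some vertex $u\notin X_t$ has at least $L$ arcs into $X_t$, record $L$ of
these arcs as $B(t,u)$ and add $u$ to $X_t$. The terminal $t$ is \emph{open} if
$r\notin X_t$ at the end.
\end{definition}

Every vertex $u\notin X_t$ has at most $M$ arcs into $X_t$. Indeed, it has fewer
than $L$ such arcs because the process has stopped. Moreover, if $\mu<L$ then no
vertex is ever added, so $X_t=\{t\}$ and $u$ has at most $\mu$ such arcs.

\begin{definition}
A \emph{slot at} $u$ is a pair $(u,j)$ with $u\in V$ and $j\in[M]$. A set $S$ of
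slots is \emph{linked} if $D$ has a family of arc-disjoint paths from $r$
consisting of one path ending at $u$ for each $(u,j)\in S$. Paths of length zero
are allowed.
\end{definition}

There are $nM$ slots, and one maximum flow computation decides whether a set is
linked. We recall the exchange property of linked sets \cite{Per}.

\begin{lemma}\label{lem:exch}
If $S$ and $S'$ are linked, then at least $|S'|-|S|$ slots
$\sigma\in S'\setminus S$ are such that $S\cup\{\sigma\}$ is linked.
\end{lemma}

\begin{proof}
Assume $|S'|>|S|$. Add a sink $z$, and one arc from $u$ to $z$ for each
$(u,j)\in S\cup S'$. The set $S$ gives an integral flow of value $|S|$, and $S'$
shows that the maximum flow has value at least $|S'|$. Augment the first flow
$|S'|-|S|$ times, by one unit each time. An augmenting path never leaves $z$, so
saturated arcs into $z$ stay saturated. We obtain a linked set of size $|S'|$
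between $S$ and $S\cup S'$. The lemma follows because subsets of linked sets are
linked.
\end{proof}

For an open terminal $t$ and a vertex $u\notin X_t$, number the arcs from $u$
into $X_t$ arbitrarily, starting from $1$. If the $j$-th such arc exists, call
it $e_t(u,j)$, and let $\Sigma_t$ be the set of slots on which $e_t$ is defined.
Thus $e_t$ is a bijection between $\Sigma_t$ and the arcs entering $X_t$. The
same slot may belong to $\Sigma_t$ for many terminals, and this is what allows
paths to be shared.

\begin{lemma}\label{lem:hit}
One can find in polynomial time a linked set $S$ such that
$|S\cap\Sigma_t|\ge L$ for every open terminal $t$.
\end{lemma}

\begin{proof}
We first note that each $\Sigma_t$ contains a linked set of size $\lambda$. To
see this, take $\lambda$ arc-disjoint paths from $r$ to $t$ and stop each just
before its first arc entering $X_t$. These arcs are distinct, so they correspond
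to distinct slots.

We build $S$ one slot at a time, starting from $S=\emptyset$. Call an open
terminal \emph{deficient} if $|S\cap\Sigma_t|<L$, and let
\[
\Phi=\sum_{t\text{ deficient}}2^{\,L-|S\cap\Sigma_t|}.
\]
Initially $\Phi\le n2^L<e^L$, and $\Phi\ge2$ as long as a deficient terminal
exists.

Suppose that a deficient terminal exists and that $|S|\le\lambda/2$. Call a slot
$\sigma\notin S$ \emph{available} if $S\cup\{\sigma\}$ is linked. By Lemma
\ref{lem:exch}, each $\Sigma_t$ contains at least $\lambda/2$ available slots.
Averaging over the at most $nM$ available slots, we find one, say $\sigma$, such
that the deficient terminals with $\sigma\in\Sigma_t$ contribute at least
$\frac{\lambda}{2nM}\Phi$ to $\Phi$. We add $\sigma$ to $S$. Each of these
contributions is at least halved, so $\Phi$ is multiplied by at most
$1-\frac{\lambda}{4nM}$.

We can repeat this until no terminal is deficient or $|S|>\lambda/2$. In the
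latter case, (\ref{eq:cond}) gives
$\Phi<\exp\bigl(L-\frac{\lambda^2}{8nM}\bigr)\le1$, so again no terminal is
deficient.
\end{proof}

\subsection{The Random Coloring}

Fix the set $S$ of Lemma \ref{lem:hit}, and let $h_u$ be the number of slots of
$S$ at $u$. Take the arcs of a family of paths showing that $S$ is linked, and
delete directed cycles until none remains. Call the resulting arc set $F$, and
call the arcs outside $F$ \emph{free}. The \emph{exits} of a vertex $u$ are the
arcs of $F$ leaving $u$ and the slots of $S$ at $u$. By flow conservation, the
number of exits of $u$ equals the number of arcs of $F$ entering $u$, plus $|S|$
if $u=r$.

Everything so far is deterministic. We now color the arcs as follows.

\begin{enumerate}
\item Place $|S|$ tokens at $r$, and give them independent uniformly random
colors from $[k]$.

\item Visit the vertices in a fixed topological order of $(V,F)$. At each vertex,
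assign the tokens present to its exits by a uniformly random bijection. A token
assigned to an arc moves to the head of that arc, and a token assigned to a slot
stops. Each arc of $F$ and each slot of $S$ receives the color of its token.

\item Color the free arcs independently. A free arc with tail $u$ receives a
uniformly random color if $h_u=0$. If $h_u>0$, then with probability $1/2$ it
receives a uniformly random color, and with probability $1/2$ it \emph{copies}
the color of a uniformly random slot of $S$ at $u$.
\end{enumerate}

Let $D_c$ be the spanning subgraph formed by the arcs of color $c$. We will use
two immediate properties of the process. First, if a token of color $c$ visits
$u$, then $r$ reaches $u$ in $D_c$. Second, the routes of the tokens are
independent of their colors. Since distinct slots hold distinct tokens, the
colors of the slots of $S$ are independent and uniform. The same is true of the
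colors of the exits of any one vertex.

We begin with the arcs inside the cores.

\begin{lemma}\label{lem:core}
Let $t\in T$, $u\in X_t\setminus\{t\}$ and $c\in[k]$. The probability that no
arc of $B(t,u)$ has color $c$ is at most $e^{-L/(2k)}$.
\end{lemma}

\begin{proof}
Suppose that $a$ of the $L$ arcs belong to $F$. These are exits of $u$, so they
all miss $c$ with probability $(1-1/k)^a$. Given the colors and routes of the
tokens, each of the other arcs independently has color $c$ with probability at
least $1/(2k)$. The probability in question is thus at most
$(1-\frac1k)^a(1-\frac1{2k})^{L-a}\le e^{-L/(2k)}$.
\end{proof}

The next lemma is the main step of the analysis. It shows that a color is likely
to enter a core, regardless of how $F$ overlaps the arcs entering that core.

\begin{lemma}\label{lem:enter}
Let $t$ be an open terminal and $c\in[k]$. The probability that $r$ reaches no
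vertex of $X_t$ in $D_c$ is at most $2e^{-L/(16k)}$.
\end{lemma}

\begin{proof}
There are at least $L$ slots $\sigma\in S\cap\Sigma_t$. We distinguish two
cases: either $e_t(\sigma)$ is free for at least $L/2$ of them, or
$e_t(\sigma)\in F$ for at least $L/2$ of them. Which case holds does not depend
on the random choices.

In the first case, let $s_u$ be the number of slots $\sigma\in S\cap\Sigma_t$ at
$u$ for which $e_t(\sigma)$ is free. We have $s_u\le h_u$ and
$\sum_us_u\ge L/2$, and we consider only vertices with $s_u>0$. Let $G_u$ be the
number of slots of $S$ at $u$ that have color $c$. The variables $G_u$ are
independent, and $G_u$ is binomial with parameters $h_u$ and $1/k$.

Given the colors and routes of the tokens, each of the $s_u$ free arcs at $u$
independently copies a slot of color $c$ with probability $G_u/(2h_u)$. If this
happens for one of them, then $r$ reaches $X_t$ in $D_c$. Put
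$\theta_u=s_u/(2h_u)\le1/2$. Using $1-e^{-\theta}\ge\theta/2$ for
$\theta\in[0,1]$, we bound the probability of failure by
\[
\mathbb{E}\prod_u\Bigl(1-\frac{G_u}{2h_u}\Bigr)^{s_u}
\le\prod_u\mathbb{E}\,e^{-\theta_uG_u}
=\prod_u\Bigl(1-\frac{1-e^{-\theta_u}}{k}\Bigr)^{h_u}
\le\prod_ue^{-s_u/(4k)}\le e^{-L/(8k)} .
\]

In the second case, let $q=L/2$ and choose distinct slots
$\sigma_1,\dots,\sigma_q\in S\cap\Sigma_t$ with $e_i:=e_t(\sigma_i)\in F$, listed
in the order in which their vertices are visited. Each pair $\{\sigma_i,e_i\}$
consists of two exits of the same vertex, and these pairs are disjoint. It is
enough that some $e_i$ receives color $c$, since its token then enters $X_t$.

We generate the bijections of Step 2 in a different way. At a vertex $u$, we
first draw a uniformly random bijection. Then, for each $i$ such that $\sigma_i$
is at $u$, in increasing order, we toss a fair coin and exchange the tokens
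assigned to $\sigma_i$ and $e_i$ if it shows heads. The resulting bijection is
still uniform given the past, so the distribution of the process is unchanged.

Call $i$ \emph{live} if, just before the $i$-th toss, at least one of the two
tokens assigned to $\sigma_i$ and $e_i$ has color $c$. This is determined before
the toss. If $i$ is live, then $e_i$ receives color $c$ with conditional
probability at least $1/2$, and later tosses do not change the color of $e_i$.
Considering the first $\lceil g\rceil$ live indices, we get for every $g>0$ that
\[
\Pr[\text{at least $g$ indices are live and no $e_i$ has color $c$}]\le2^{-g}.
\]

On the other hand, $i$ is live whenever $\sigma_i$ ends up with color $c$. The
number $G$ of such indices is binomial with mean $q/k=L/(2k)$. The Chernoff
bound $\Pr[G\le\mathbb{E}G/2]\le e^{-\mathbb{E}G/8}$ shows that
$G\ge L/(4k)$ except with probability $e^{-L/(16k)}$. Taking $g=L/(4k)$, the
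probability of failure is at most $e^{-L/(16k)}+2^{-L/(4k)}\le2e^{-L/(16k)}$.
\end{proof}

\begin{lemma}\label{lem:pack}
If (\ref{eq:cond}) holds, then at least $k/2$ arc-disjoint Steiner trees can be
found in expected polynomial time.
\end{lemma}

\begin{proof}
Fix a color $c$, and suppose that none of the events of Lemmas \ref{lem:core}
and \ref{lem:enter} occurs for $c$. Let $t$ be a terminal. Every vertex of
$X_t\setminus\{t\}$ has an arc of color $c$ to a vertex that joined $X_t$
earlier, so by induction every vertex of $X_t$ reaches $t$ in $D_c$. Moreover,
$r$ reaches $X_t$ in $D_c$; if $t$ is not open, this is because $r\in X_t$.
Hence $D_c$ contains a Steiner tree.

Since $L/k\ge64\ln n$ and $n\ge3$, a union bound shows that $D_c$ fails to
contain a Steiner tree with probability at most
$n^2\cdot n^{-32}+2n\cdot n^{-4}<1/4$. By Markov's inequality, at least $k/2$
colors succeed with probability at least $1/2$. We can check whether this has
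happened, and we repeat the coloring until it does. All steps take polynomial
time, because (\ref{eq:cond}) implies $k\le L\le m^2$.
\end{proof}

\subsection{Approximation Ratio and Extremal Results}

It remains to choose the number of colors.

\begin{theorem}\label{thm:alg}
There is a Las Vegas algorithm that finds
$\Omega\bigl(\lambda/(\sqrt n\log n)\bigr)$ arc-disjoint Steiner trees in
expected polynomial time. On simple digraphs it finds
$\Omega\bigl(1+\lambda^2/(n\log n)\bigr)$ trees. In particular, \DSTP\ can be
approximated with ratio $O(\sqrt n\log n)$, and with ratio $O(\sqrt{n\log n})$
on simple digraphs.
\end{theorem}

\begin{proof}
In general we take $k=\lfloor\lambda/(182\sqrt n\lceil\ln n\rceil)\rfloor$. Then
$8nML\le8nL^2\le\lambda^2$, because $8\cdot64^2\le182^2$. For a simple digraph
we take $k=\lfloor\lambda^2/(512n\lceil\ln n\rceil)\rfloor$. Then $M\le1$, so
$8nML\le\lambda^2$ again. In both cases we apply Lemma \ref{lem:pack} if
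$k\ge1$, and return one tree if $k=0$. This gives at least $\max\{1,k/2\}$
trees, as claimed.

The ratios follow from $\opt(D)\le\lambda$. For simple digraphs we also use
$1+x^2\ge x$ with $x=\lambda/\sqrt{n\log n}$.
\end{proof}

\begin{corollary}\label{cor:var}
The ratios of Theorem \ref{thm:alg} also hold for internally disjoint trees. The
ratio $O(\sqrt n\log n)$ also holds when arcs have integer capacities, given in
binary, and trees are output with multiplicities.
\end{corollary}

\begin{proof}
For the first statement, replace every vertex $v\notin T\cup\{r\}$ by an arc
$v^-v^+$, where $v^-$ inherits the arcs entering $v$ and $v^+$ the arcs leaving
$v$. This at most doubles $n$ and preserves simplicity. Once non-terminal leaves
are pruned, arc-disjoint Steiner trees of the new network correspond exactly to
internally disjoint Steiner trees of the old one.

For the second statement, let $\lambda$ be the minimum capacity of a cut between
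$r$ and a terminal. Merge parallel arcs, and lower every capacity above
$\lambda$ to $\lambda$. If $\lambda\le4n^2$, we replace each arc by as many
parallel copies as its capacity and apply Theorem \ref{thm:alg}. Otherwise, we
first divide all capacities by $\Delta=\lfloor\lambda/(2n^2)\rfloor$ and round
down. The new capacities are at most $4n^2$, and each cut between $r$ and a
terminal has new capacity at least $\lambda/\Delta-n^2\ge\lambda/(2\Delta)$. We
apply Theorem \ref{thm:alg} as before, and use each resulting tree $\Delta$
times.
\end{proof}

Lemma \ref{lem:few} and Theorem \ref{thm:alg} give the following extremal
statement. Remark \ref{rem:tight} will show that the first bound is tight up to
a constant factor, and the second up to the logarithm.

\begin{corollary}\label{cor:extr}
Every network satisfies $\lambda/\opt(D)\le\sqrt{2m}$ and
$\lambda/\opt(D)=O(\sqrt n\log n)$.
\end{corollary}

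\section{Hardness of Approximation}

In this section we show that the exponent $1/2$ cannot be improved. We start
from the following theorem of Fortune, Hopcroft and Wyllie.

\begin{theorem}[\cite{FHW}]\label{thm:fhw}
Given a digraph $H$ and four distinct vertices $x_1,y_1,x_2,y_2$, it is
NP-complete to decide whether $H$ has vertex-disjoint paths from $x_1$ to $y_1$
and from $x_2$ to $y_2$.
\end{theorem}

The idea of the reduction is to have $N$ long paths, called rails, leaving the
root. Each rail guards one terminal, which can only be reached through that
rail. From the far end of any rail, one can turn back and cross every rail to
reach its terminal. The point is that a tree must traverse some rail in full
before it can turn back, and all other trees must then cross that particular
rail.

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, it is NP-hard to approximate \DSTP\ within
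$n^{1/2-\epsilon}$, and also within $m^{1/2-\epsilon}$. This holds on simple
digraphs, for both arc-disjoint and internally disjoint trees.
\end{theorem}

\begin{proof}
We describe the construction for an arbitrary simple digraph $\Gamma$ with four
specified vertices $a_1,b_1,a_2,b_2$, not necessarily distinct, and an integer
$N\ge2$. The network $D(\Gamma,N)$ has a root $r$, terminals $t_1,\dots,t_N$,
further vertices $z_1,\dots,z_N$, and a copy $\Gamma_{j,i}$ of $\Gamma$ for
every $(j,i)\in[N]^2$. We add the following arcs.

\begin{itemize}
\item For each $j\in[N]$, the $N+1$ \emph{arcs of rail $j$}. They go from $r$ to
$a_1$ in $\Gamma_{j,1}$, from $b_1$ in $\Gamma_{j,i}$ to $a_1$ in
$\Gamma_{j,i+1}$ for each $i<N$, and from $b_1$ in $\Gamma_{j,N}$ to $z_j$.

\item For each $(j,i)\in[N]^2$, two \emph{crossing arcs}. They go from $z_i$ to
$a_2$ in $\Gamma_{j,i}$, and from $b_2$ in $\Gamma_{j,i}$ to $t_j$.
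\end{itemize}

The resulting digraph is simple, and the terminals have no outgoing arcs. Each
copy of $\Gamma$ is entered by one rail arc and one crossing arc, and is left by
one arc of each kind.

\begin{claim}\label{cl:yes}
If $\Gamma$ has vertex-disjoint paths $P_1$ from $a_1$ to $b_1$ and $P_2$ from
$a_2$ to $b_2$, then $D(\Gamma,N)$ has $N$ internally disjoint Steiner trees.
\end{claim}

\begin{proof}
The $i$-th tree follows rail $i$ from $r$ to $z_i$, using $P_1$ in each of
$\Gamma_{i,1},\dots,\Gamma_{i,N}$. For every $j$, it then goes from $z_i$ to
$t_j$, using $P_2$ in $\Gamma_{j,i}$ and the two crossing arcs of that copy. In
$\Gamma_{j,i}$, the path $P_1$ belongs only to tree $j$ and the path $P_2$ only
to tree $i$. Each $z_i$ and each added arc belongs to a single tree.
\end{proof}

\begin{claim}\label{cl:no}
If $\Gamma$ has no arc-disjoint paths from $a_1$ to $b_1$ and from $a_2$ to
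$b_2$, then $D(\Gamma,N)$ does not have two arc-disjoint Steiner trees.
\end{claim}

\begin{proof}
Suppose that $R$ and $R'$ are two such trees, and let $Z=\{z_1,\dots,z_N\}$. A
path from $r$ to $t_j$ that avoids $Z$ must begin with the first arc of rail
$j$. So if $R$ avoided $Z$, it would contain every arc leaving $r$, and none
would be left for $R'$.

Hence $R$ contains a path $Q$ from $r$ to some $z_j$ on which no other vertex
lies in $Z$. This path uses no crossing arc, because every crossing arc starts
in $Z$ or ends at a terminal. Therefore $Q$ contains all arcs of rail $j$, and
it contains a path from $a_1$ to $b_1$ inside \emph{every} copy
$\Gamma_{j,1},\dots,\Gamma_{j,N}$.

Now consider the path from $r$ to $t_j$ in $R'$. Its last arc leaves $b_2$ in
some copy $\Gamma_{j,i}$. The rail arc entering this copy belongs to $Q$, so the
path enters the copy by the crossing arc. It thus contains a path from $a_2$ to
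$b_2$ inside $\Gamma_{j,i}$. This path is arc-disjoint from $Q$, contradicting
the assumption on $\Gamma$.
\end{proof}

Given an instance $H$ of the problem in Theorem \ref{thm:fhw}, which we may take
to be simple, obtain $\Gamma$ by replacing every vertex $v$ by an arc $v^-v^+$,
as in Corollary \ref{cor:var}. Set $a_i=x_i^-$ and $b_i=y_i^+$ for $i=1,2$.
Vertex-disjoint paths in $H$ give vertex-disjoint paths in $\Gamma$. Conversely,
arc-disjoint paths between the specified pairs in $\Gamma$ give vertex-disjoint
paths in $H$. By the two claims, the optimum of $D(\Gamma,N)$ is at least $N$ if
$H$ is a yes-instance and at most $1$ otherwise, under either notion of
disjointness.

Finally, assume without loss of generality that $\epsilon<1/2$. Let
$g=|V(\Gamma)|+|A(\Gamma)|$ and $N=\lceil(g+4)^{1/\epsilon}\rceil$. The
construction takes polynomial time, and we have
\[
n=N^2|V(\Gamma)|+2N+1,\qquad m=N^2(|A(\Gamma)|+3)+N .
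\]
Both numbers are at most $(g+4)N^2\le N^{2+\epsilon}$. Since
$(2+\epsilon)(1/2-\epsilon)<1$, both $n^{1/2-\epsilon}$ and $m^{1/2-\epsilon}$
are smaller than $N$. An algorithm with either ratio therefore returns at least
two trees exactly when $H$ is a yes-instance.
\end{proof}

Since the reduction is deterministic, it also excludes Las Vegas algorithms with
these ratios, unless $\mathrm{NP}=\mathrm{ZPP}$. The network has exactly $N$
terminals, so by taking $N$ constant we see that the ratio $2|T|$ of Lemma
\ref{lem:few} is within a factor of two of the best possible.

\begin{corollary}
For every fixed $\tau\ge2$, it is NP-hard to approximate \DSTP\ with $\tau$
terminals within any ratio smaller than $\tau$.
\end{corollary}

\begin{remark}\label{rem:tight}
For every $N\ge2$ there is a simple network with $n,m=\Theta(N^2)$,
$\lambda\ge N-1$ and $\opt(D)=1$, which has a fractional packing of Steiner
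trees of value $N/2$.
\end{remark}

\begin{proof}
Let $\Gamma$ be a single arc $ab$, with $a_1=a_2=a$ and $b_1=b_2=b$. Then
$D(\Gamma,N)$ has $2N^2+2N+1$ vertices and $4N^2+N$ arcs, and by Claim
\ref{cl:no} it does not have two arc-disjoint Steiner trees. For $i\ne j$,
consider the path that follows rail $i$ to $z_i$ and then goes through
$\Gamma_{j,i}$ to $t_j$. For fixed $j$ these $N-1$ paths are arc-disjoint, so
$\lambda\ge N-1$.

Finally, form the $N$ subgraphs described in the proof of Claim \ref{cl:yes},
with $P_1=P_2=ab$. Each contains a Steiner tree, and each arc lies in at most
two of them. Giving these trees weight $1/2$ yields the fractional packing.
\end{proof}

The value of a fractional packing never exceeds $\lambda$. Thus Corollary
\ref{cor:extr} and Remark \ref{rem:tight} also show that the worst-case
integrality gap of the packing linear program is $\Theta(\sqrt m)$ for unit
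capacities, and lies between $\Omega(\sqrt n)$ and $O(\sqrt n\log n)$.

\section{Conclusions}

We have shown that the approximability exponent of \DSTP\ is $1/2$, in terms of
both the number of vertices and the number of arcs. It would be interesting to
know whether the logarithmic factors in Theorem \ref{thm:alg} can be removed,
and whether the algorithm can be derandomized.

Our lower bound relies on two features of the problem. It uses directed cycles,
since the trees return to the rails after traversing one of them, and it uses
the requirement that no arc is shared at all. We leave open the best ratio on
acyclic digraphs, and the best ratio when the algorithm may exceed the
capacities by a constant factor.

\end{document}
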